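\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\hspace*{\fill} $\Box$ \medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}
\newcommand{\0}{\mathbf 0}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\vol}{\mathrm{vol}}

\title{Limiting shapes for the abelian sandpile, from the cube to the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
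\maketitle

\begin{abstract}
We study the abelian sandpile grown from $n$ particles at the origin of $\Z^d$, on a background of $h\leq 2d-2$ particles per site. Fey and Redig proved that its cluster is a cube for $h=2d-2$, and that it approaches a sphere as $h\to-\infty$. We show that these are the two ends of one explicit family of shapes.

Put $k=2d-1-h$, and let $\K_k$ be the set of points whose $k$ largest squared coordinates have sum at most one. For every $d$ and $h$, and all large $n$, the cluster lies between two dilates of $\K_k$ with ratio $(300k)^{1/k}$. This ratio does not depend on $d$, and it tends to one as $k\to\infty$. For $k\leq d$ and every $n$, the cluster is exactly an intersection of cylinders over its central $k$-dimensional slice. In high dimension there is a transition at $h=d$, beyond which the number of toppled sites per added particle is exponentially large in $d$; we compute the exponent. Finally, the side of the cube is of order $\sqrt d\,n^{1/d}$, which removes a factor $d$ from the bound of Fey, Levine and Peres.
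\end{abstract}

\section{Introduction}

A centrally seeded growth model releases many particles at one site of a lattice and lets them spread by a local rule. The first question about such a model is what shape the particles fill. For internal diffusion limited aggregation the answer is a sphere, by the theorem of Lawler, Bramson and Griffeath \cite{lawler}. Levine and Peres \cite{LP} obtained the same answer for two deterministic rules, the rotor router and the divisible sandpile.

The abelian sandpile \cite{bak,dhar} behaves differently. Here a site that holds at least $2d$ particles topples, passing one particle to each neighbor. Fey and Redig \cite{FR} started this model from a background of $h\leq 2d-2$ particles per site, and observed that the shape changes with $h$. They identified it at both extremes, in every dimension: it is a cube for $h=2d-2$, and it tends to a sphere as $h\to-\infty$.

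Levine and Peres \cite{LP} made the second statement quantitative. For $h<d$, they placed the cluster between two explicit balls. Their outer bound breaks down at $h=d$. For $d\leq h\leq 2d-2$, Fey, Levine and Peres \cite{FLP} proved that the cluster lies in a cube with side of order $n^{1/d}$. That cube can exceed the known inner ball by a factor $d$ along the axes, and by a factor $d^{3/2}$ along the diagonals.

Later work has concentrated on the pattern inside the cluster, and on the plane. Pegden and Smart \cite{PS} proved that the rescaled final configuration converges, and Levine, Pegden and Smart \cite{LPS1,LPS2} determined the limiting equation for $d=2$. Aleksanyan and Shahgholian \cite{AS} studied the boundary by reflection methods. Recently, Kalinin \cite{kalinin} found straight segments in the boundary of the planar shapes. Bou-Rabee \cite{bourabee} proved an exact relation between different dimensions, for a uniformly filled box with absorbing boundary. To our knowledge, the ball of \cite{LP} and the cube of \cite{FLP} have remained the best general bounds for $h\geq d$, and no shape has been identified for $d\leq h<2d-2$, even asymptotically.

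In this paper we find the shapes that lie between the cube and the sphere. The right parameter is
$$
k=2d-1-h,
$$
the number of particles that a site can receive without toppling. Let $\K_k\subset\R^d$ be the set of points whose $k$ largest squared coordinates have sum at most one. It is a cube for $k=1$ and a Euclidean ball for $k\geq d$. Our main result (Theorem \ref{shape}) says that for every $d$ and $h$, and all large $n$, the set $\T_n$ of toppled sites satisfies
$$
R_n\K_k\cap\Z^d\ \subseteq\ \T_n\ \subseteq\ (300k)^{1/k}R_n\K_k ,
$$
with an explicit $R_n$. The error is thus governed by $k$ alone. The theorem identifies the limiting shape whenever $2d-h\to\infty$, however slowly, and whatever the dimension does.

We also prove an exact structure theorem, valid for every $n$, of which the cube theorem of \cite{FR} is the case $k=1$ (Theorem \ref{cylinders}). We describe the transition at $h=d$ (Corollary \ref{transition}), and determine the side of the cube up to a constant that does not depend on $d$ (Theorem \ref{radius}). For fixed $k$, we compare different dimensions and obtain a limit as $d\to\infty$ (Theorem \ref{dlimit}). We do not determine the exact shape for a fixed pair $(d,h)$ with $d,k\geq2$.

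Section \ref{definitions} introduces the model and states the earlier results that we use. Section \ref{comparing} compares sandpiles with different heights and dimensions. The shape theorems are stated and proved in Section \ref{results}.

\section{Model definitions and results}
\label{definitions}

Fix integers $d\geq1$ and $k\geq1$, and put $h=2d-1-k$, which may be negative. Every site of $\Z^d$ starts with $h$ particles, and $n$ more are added at the origin. We topple sites with at least $2d$ particles until none is left. This takes finitely many steps \cite{FR,FLP}, and the number of topplings at each site does not depend on their order \cite{dhar}.

\begin{definition}
The toppling function $u_n^{d,k}(\x)$ is the number of times that $\x$ topples. The toppling cluster and the particle cluster are
$$
\T_n^{d,k}=\{\x\in\Z^d: u_n^{d,k}(\x)>0\},\qquad \V_n^{d,k}=\T_n^{d,k}\cup\partial\T_n^{d,k},
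$$
where $\partial$ denotes the exterior vertex boundary. We omit the superscripts when they are clear.
\end{definition}

For a function $w$ on $\Z^d$, write
$$
\Delta_iw(\x)=w(\x+\e_i)-2w(\x)+w(\x-\e_i),\qquad \Delta w=\sum_{i=1}^d\Delta_iw .
$$
Let $\delta$ be the indicator function of the origin. The final heights are $h+n\delta+\Delta u_n$. They are at most $2d-1$ everywhere, and nonnegative at every site that toppled. Hence
\begin{equation}
n\delta+\Delta u_n\leq k \ \mbox{ on } \Z^d,\qquad n\delta+\Delta u_n\geq k-(2d-1)\ \mbox{ on }\T_n .
\label{heights}
\end{equation}
Our main tool is the least action principle of Fey, Levine and Peres.

\begin{lemma}[\cite{FLP}, Section 2]
If $w:\Z^d\to\{0,1,2,\ldots\}$ satisfies $n\delta+\Delta w\leq k$ on $\Z^d$, then $u_n^{d,k}\leq w$.
\label{leastaction}
\end{lemma}

We write $|\x|$ for the Euclidean norm, $\omega_d$ for the volume of the unit ball of $\R^d$, and $B_d(r)=\{\x\in\Z^d:|\x|<r\}$. For $j\leq d$, the projection on the first $j$ coordinates is denoted by $\pi_j$.

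\begin{definition}
For $\x\in\R^d$, let $x_1^*\geq\cdots\geq x_d^*$ be the numbers $|x_1|,\ldots,|x_d|$ in decreasing order. For $j\geq1$, put
$$
\|\x\|_{(j)}=\Big(\sum_{i=1}^{\min\{j,d\}}(x_i^*)^2\Big)^{1/2},\qquad \K_j=\{\x\in\R^d:\|\x\|_{(j)}\leq1\}.
$$
The scale of the model is
$$
R_n=R_n^{d,k}=\Big(\frac{n}{(k+d)\,\omega_d}\Big)^{1/d}.
$$
\end{definition}

For $j\leq d$, the body $\K_j$ is the intersection of $\binom dj$ round cylinders, one for each choice of $j$ coordinates. For example, $\K_2\subset\R^3$ is the common part of three perpendicular circular cylinders.

\subsection{Background heights below $d$}

The condition $h<d$ means $k\geq d$. In this range, the following theorem of Levine and Peres controls the cluster from both sides. A gap in the original proof of part 2 is repaired in \cite{FLP}, Section 3.1.

\begin{theorem}[\cite{LP}, Theorem 4.1]
\label{balls}
\mbox{}
\begin{enumerate}
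\item For every $k\geq1$ there is a $c$, not depending on $n$, such that
$$
B_d\Big(\big(\tfrac{n}{k\,\omega_d}\big)^{1/d}-c\Big)\subseteq\V_n^{d,k}.
$$
\item For every $k\geq d$ and $0<\epsilon<1$ there is a $c'$, not depending on $n$, such that
$$
\V_n^{d,k}\subseteq B_d\Big(\big(\tfrac{n}{(k-d+1-\epsilon)\,\omega_d}\big)^{1/d}+c'\Big).
$$
\end{enumerate}
\end{theorem}

We also need this for $d=1$, where it is elementary. For $n>k$, the set $\V_n$ is a symmetric interval with $k|\V_n|\geq n$, which gives part 1. For part 2, put $s=\lceil n/(2k)\rceil$ and apply Lemma \ref{leastaction} to the function that equals $\frac k2(s-|x|)(s-|x|+1)$ for $|x|\leq s$ and vanishes elsewhere.

\subsection{Background heights from $d$ to $2d-2$}

This is the range $1\leq k<d$, and it is our main subject. The outer bound of \cite{FLP} is that, for every $\epsilon>0$ and all large $n$,
\begin{equation}
\max_i|x_i|\leq\frac{d+\epsilon}{k}\Big(\frac n{\omega_d}\Big)^{1/d}\qquad\mbox{for all }\x\in\T_n .
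\label{FLPbound}
\end{equation}

Theorem \ref{cylinders} shows why no ball can describe the cluster here: whether a site topples depends only on its $k$ largest coordinates in absolute value. The cluster is therefore determined by a slice of dimension $k$. Theorem \ref{shape} shows that this slice is close to a ball when $k$ is large, however large $d$ may be.

For $k=1$, Theorem \ref{radius} replaces the factor $d$ in (\ref{FLPbound}) by $17$. The same theorem shows that the radius of the cluster along an axis exceeds $R_n$ by a relative amount of exact order $1/k$.

\section{Comparing heights and dimensions}
\label{comparing}

We first compare the sites of a single sandpile. Monotonicity properties of this kind go back to \cite{rossin,FR}. We include a proof by reflection, in the manner of \cite{AS}.

\begin{lemma}
The function $u_n$ is invariant under permutations and sign changes of the coordinates. If $|y_i|\leq|x_i|$ for all $i$, then $u_n(\y)\geq u_n(\x)$.
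\label{monotone}
\end{lemma}

\noindent{\it Proof.}
The invariance follows from that of the model. Write $u=u_n$, and fix a coordinate $i$ and an integer $m\geq0$. Let $\theta$ be the reflection $x_i\mapsto2m+1-x_i$, and let $P=\{\x:x_i\geq m+1\}$. Put $w=\min\{u,u\circ\theta\}$ on $P$, and $w=u$ off $P$. We check that $n\delta+\Delta w\leq k$.

If $w(\x)=u(\x)$, then $\Delta w(\x)\leq\Delta u(\x)$, because $w\leq u$. Otherwise $\x\in P$ and $w(\x)=u(\theta\x)<u(\x)$. In that case $w(\y)\leq u(\theta\y)$ for every neighbor $\y$ of $\x$. This is clear if $\y\in P$, and the only possible neighbor outside $P$ is $\y=\theta\x$, for which $w(\y)=u(\theta\x)<u(\x)=u(\theta\y)$. Thus $\Delta w(\x)\leq\Delta u(\theta\x)\leq k$, which suffices because $\x\neq\0$.

Lemma \ref{leastaction} gives $u\leq w$. Taking $x_i=m+1$, we get $u(\x)\leq u(\x-\e_i)$. Together with the invariance, this proves the lemma.
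\qed

If $\x$ has nonnegative coordinates and $\x+(1,\ldots,1)\in\V_n$, then Lemma \ref{monotone} shows that $\x\in\T_n$. So part 1 of Theorem \ref{balls} holds for the toppling cluster too, with a larger constant:
\begin{equation}
B_d\Big(\big(\tfrac{n}{k\,\omega_d}\big)^{1/d}-c\Big)\subseteq\T_n^{d,k}.
\label{inner}
\end{equation}

Next we compare different sandpiles. Fey, Levine and Peres proved (\ref{FLPbound}) by \emph{background modification}: they lower the background in a slab, using a toppling function that depends on one coordinate. We build on their idea. We lower the background in a cylinder, using the difference of two toppling functions of a lower-dimensional sandpile.

\begin{proposition}
Let $1\leq k\leq\ell$.
\begin{enumerate}
\item $u_n^{d,\ell}\leq u_n^{d,k}$, and hence $\T_n^{d,\ell}\subseteq\T_n^{d,k}$.
\item Let $1\leq j\leq d$ and $n>\ell$. If $m$ is such that $\pi_j(\V_n^{d,\ell})\subseteq\T_m^{j,\,\ell+2j-1}$, then
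$$
\pi_j(\T_n^{d,k})\subseteq\T_m^{j,k}.
$$
\end{enumerate}
\label{compare}
\end{proposition}

\noindent{\it Proof.}

{\it part 1.} Apply Lemma \ref{leastaction}, with $\ell$ in place of $k$, to $w=u_n^{d,k}$.

{\it part 2.} Put $L=\ell+2j-1$ and $A=\T_m^{j,L}$, and define
$$
g=u_m^{j,k}-u_m^{j,L}\qquad\mbox{on }\Z^j .
$$
By part 1, $g\geq0$. By (\ref{heights}) in dimension $j$, the function $m\delta+\Delta u_m^{j,L}$ is at least $L-(2j-1)=\ell$ on $A$. It is nonnegative off $A$, since $u_m^{j,L}$ vanishes there. Also $m\delta+\Delta u_m^{j,k}\leq k$. Subtracting, we find
$$
\Delta g\leq k-\ell\ \mbox{ on }A,\qquad \Delta g\leq k\ \mbox{ off }A .
$$

Now put $w=u_n^{d,\ell}+g\circ\pi_j$ on $\Z^d$, and note that $\Delta(g\circ\pi_j)=(\Delta g)\circ\pi_j$. If $\pi_j\x\in A$, then
$$
(n\delta+\Delta w)(\x)\leq\ell+(k-\ell)=k .
$$
If $\pi_j\x\notin A$, then $\x\notin\V_n^{d,\ell}$. In particular $\x\neq\0$, since $n>\ell$. So $n\delta+\Delta u_n^{d,\ell}$ vanishes at $\x$, and again $(n\delta+\Delta w)(\x)\leq k$. Lemma \ref{leastaction} gives $u_n^{d,k}\leq w$.

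Finally, suppose that $\pi_j\x\notin\T_m^{j,k}$. Then $g(\pi_j\x)=0$. Moreover $\pi_j\x\notin A$ by part 1, so that $u_n^{d,\ell}(\x)=0$. Hence $w(\x)=0$, and $\x\notin\T_n^{d,k}$.
\qed

\section{Limiting shape results}
\label{results}

\subsection{The toppling cluster as an intersection of cylinders}

For $k\leq d$, the central slice of the toppling cluster is
$$
\Sl_n=\Sl_n^{d,k}=\{\y\in\Z^k:(y_1,\ldots,y_k,0,\ldots,0)\in\T_n^{d,k}\}.
$$

\begin{theorem}
Let $k\leq d$. For every $n$,
$$
\T_n=\bigcap_{i_1<\cdots<i_k}\{\x\in\Z^d:(x_{i_1},\ldots,x_{i_k})\in\Sl_n\}
=\{\x\in\Z^d:(x_1^*,\ldots,x_k^*)\in\Sl_n\}.
$$
\label{cylinders}
\end{theorem}

For $k=1$ the slice is an interval, and we recover the cube of \cite{FR}. For $d=3$ and $h=3$, the cluster is the intersection of three perpendicular cylinders over one planar set. The proof uses that a site with more than $k$ toppled neighbors must topple. This link with bootstrap percolation was used in \cite{FLP} to study explosions.

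\medskip
\noindent{\it Proof of Theorem \ref{cylinders}.}
For $I\subseteq\{1,\ldots,d\}$, let $\x_I$ be obtained from $\x$ by setting the coordinates outside $I$ to zero. By Lemma \ref{monotone}, $\x\in\T_n$ implies $\x_I\in\T_n$ for every $I$.

Conversely, suppose that $\x\notin\T_n$. We may assume that $\x$ has nonnegative coordinates. Among the sites $\z\notin\T_n$ with $0\leq z_i\leq x_i$ for all $i$, choose one with the smallest sum of coordinates. Then $\z-\e_i\in\T_n$ whenever $z_i>0$. Since $u_n(\z)=0$, it follows from (\ref{heights}) that
$$
\#\{i:z_i>0\}\leq\Delta u_n(\z)\leq k .
$$
Choose a set $I$ of $k$ indices that contains all $i$ with $z_i>0$. Then $u_n(\x_I)\leq u_n(\z)=0$, by Lemma \ref{monotone}. Together with the symmetry of $\T_n$, this proves the first equality.

For the second, take any $k$ of the numbers $|x_i|$ in decreasing order. They are at most $x_1^*,\ldots,x_k^*$, respectively, so Lemma \ref{monotone} applies once more.
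\qed

\subsection{The shape for every dimension and every height}

\begin{theorem}
Let $d\geq1$, $h\leq2d-2$ and $k=2d-1-h$. For all sufficiently large $n$, depending on $d$ and $h$,
$$
R_n\K_k\cap\Z^d\ \subseteq\ \T_n\ \subseteq\ \V_n\ \subseteq\ (300k)^{1/k}R_n\K_k .
$$
\label{shape}
\end{theorem}

We first outline the outer bound. Theorem \ref{balls} says nothing about it when $k<d$, but it does apply in every dimension $j\leq k$. By Proposition \ref{compare}, passing from the parameter $2k$ to the parameter $k$ enlarges the $j$-dimensional ball that contains the projection of the cluster. For $j$ near $k/2$, the volume of this ball grows by a bounded factor, so its radius grows only by a factor $1+O(1/k)$. We repeat this along $k,2k,4k,\ldots$, until the background is low enough for Theorem \ref{balls} to apply in $\Z^d$. The losses form a geometric series, and so their sum does not depend on $d$.

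To make this precise, fix $d$, and define for $1\leq j\leq d$ and $\ell\geq1$
$$
\rho_j(\ell)=\limsup_{n\to\infty}\Big(\frac{\omega_d}{n}\Big)^{1/d}\max_{\x\in\T_n^{d,\ell}}\|\x\|_{(j)} .
$$
This number is nondecreasing in $j$. It does not change if we replace $\T_n^{d,\ell}$ by $\V_n^{d,\ell}$. By symmetry, we may also replace $\|\x\|_{(j)}$ by $|\pi_j\x|$. Part 2 of Theorem \ref{balls} gives
\begin{equation}
\rho_d(\ell)\leq(\ell-d+1)^{-1/d}\qquad\mbox{for }\ell\geq d .
\label{start}
\end{equation}

\begin{lemma}
If $1\leq j\leq\min\{k,d\}$ and $k\leq\ell$, then
$$
\rho_j(k)\leq\Big(\frac{\ell+2j-1}{k-j+1}\Big)^{1/j}\rho_j(\ell).
$$
\label{step}
\end{lemma}

\noindent{\it Proof.}
Put $L=\ell+2j-1$ and $s_n=\max\{|\pi_j\x|:\x\in\V_n^{d,\ell}\}$. Then $s_n\to\infty$, by (\ref{inner}). Let $c$ be the constant in (\ref{inner}) for dimension $j$ and parameter $L$, and put
$$
m=\big\lceil L\,\omega_j(s_n+c+1)^j\big\rceil .
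$$
Then $\pi_j(\V_n^{d,\ell})\subseteq B_j(s_n+1)\subseteq\T_m^{j,L}$. Hence $\pi_j(\T_n^{d,k})\subseteq\T_m^{j,k}$, by Proposition \ref{compare}.

Since $k\geq j$, part 2 of Theorem \ref{balls} applies to the last set. As $n\to\infty$, it lies in a centered ball of radius
$$
(1+o(1))\Big(\frac{m}{(k-j+1)\,\omega_j}\Big)^{1/j}=(1+o(1))\Big(\frac{L}{k-j+1}\Big)^{1/j}s_n .
$$
Multiplying by $(\omega_d/n)^{1/d}$ proves the lemma.
\qed

\begin{lemma}
Let $J(\ell)=\min\{\lceil\ell/2\rceil,d\}$. For every $\ell\geq1$,
$$
\rho_{J(\ell)}(\ell)\leq36^{2/\ell}\,d^{-1/d}.
$$
\label{chain}
\end{lemma}

\noindent{\it Proof.}
For $\ell\geq2d$ this follows from (\ref{start}). For $\ell<2d$ we use downward induction. In that case $j=J(\ell)=\lceil\ell/2\rceil$ satisfies
$$
2j-1\leq\ell,\qquad \ell-j+1\geq\ell/2,\qquad j\leq J(2\ell).
$$
Apply Lemma \ref{step} to the pair $\ell\leq2\ell$, and then the induction hypothesis:
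$$
\rho_j(\ell)\leq6^{1/j}\rho_j(2\ell)\leq36^{1/\ell}\rho_{J(2\ell)}(2\ell)\leq36^{1/\ell}\cdot36^{1/\ell}\,d^{-1/d}.
$$
\qed

\noindent{\it Proof of Theorem \ref{shape}.}
We start with the inner bound. For large $n$, the radius in (\ref{inner}) exceeds $R_n$, so $\T_n$ contains every site with $|\x|\leq R_n$. For $k\geq d$ this is the claim. For $k<d$, it shows that $(x_1^*,\ldots,x_k^*)\in\Sl_n$ whenever $\|\x\|_{(k)}\leq R_n$, and then $\x\in\T_n$ by Theorem \ref{cylinders}.

For the outer bound, it is enough to prove that
\begin{equation}
\rho_{\min\{k,d\}}(k)\leq(288k)^{1/k}(k+d)^{-1/d}.
\label{goal}
\end{equation}
Suppose first that $k\leq d$, so that $J(2k)=k$. Lemma \ref{step} with $j=k$ and $\ell=2k$, followed by Lemma \ref{chain}, gives
$$
\rho_k(k)\leq(4k)^{1/k}\rho_k(2k)\leq(144k)^{1/k}d^{-1/d}.
$$
Since $d^{-1/d}\leq2^{1/d}(k+d)^{-1/d}\leq2^{1/k}(k+d)^{-1/d}$, we obtain (\ref{goal}).

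Now suppose that $k>d$, and put $t=k-d+1$. We have $k/d=1+(t-1)/d$, and $\log\frac{k+d}{t}$ is at most $\min\{\log(2k),\,2d/t\}$. Therefore
$$
\frac kd\,\log\frac{k+d}{t}\leq\log(2k)+2\leq\log(288k).
$$
With (\ref{start}), this gives (\ref{goal}) again.
\qed

\begin{remark}
The background need not be constant. If its heights lie between $h$ and $h'\leq2d-2$, then its toppling cluster lies between those for $h$ and $h'$. Put $k'=2d-1-h'$. Since $\K_k\subseteq\K_{k'}\subseteq\sqrt{k/k'}\,\K_k$, the limiting shape is still $\K_k$ when $k\to\infty$ and $k'/k\to1$. This holds for every such background, random or deterministic.
\end{remark}

\subsection{The transition at $h=d$}

We now let $h$ grow in proportion to $d$. To measure how far the cluster is from a sphere, we use the ratio of its outer and inner radius,
$$
\kappa_n=\frac{\max\{|\x|:\x\in\T_n\}}{\min\{|\x|:\x\in\Z^d\setminus\T_n\}} .
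$$
Put $Q(s)=\sqrt{2/\pi}\int_s^\infty e^{-t^2/2}\,dt$, and for $0<\beta<1$ define
$$
\Lambda(\beta)=\max_{s>0}\Big\{(1-\beta)\log\frac{s\sqrt{2/\pi}}{1-\beta}+\beta\log\frac{Q(s)}{\beta}\Big\}.
$$

\begin{corollary}
Let $h=h(d)$ satisfy $h/d\to\alpha\in(-\infty,2)$. Take first either the upper or the lower limit as $n\to\infty$, and then let $d\to\infty$.
\begin{enumerate}
\item If $\alpha\leq1$, then $\kappa_n\to1$ and $\frac1d\log(|\T_n|/n)\to0$.
\item If $1<\alpha<2$, then
$$
\kappa_n\to\frac1{\sqrt{2-\alpha}},\qquad \frac1d\log\frac{|\T_n|}{n}\to\Lambda(2-\alpha)>0 .
$$
\end{enumerate}
\label{transition}
\end{corollary}

\noindent{\it Proof.}
Put $\beta=2-\alpha$, so that $k/d\to\beta>0$ and $(300k)^{1/k}\to1$. The body $\K_k$ has inner radius $1$, attained on the axes, and outer radius $\sqrt{d/\min\{k,d\}}$, attained on the main diagonals. The statements on $\kappa_n$ therefore follow from Theorem \ref{shape}.

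Counting lattice points in the same theorem, we see that every limit point of $|\T_n|/n$ lies between
$$
\frac{\vol(\K_k)}{(k+d)\,\omega_d}\qquad\mbox{and}\qquad(300k)^{d/k}\frac{\vol(\K_k)}{(k+d)\,\omega_d}.
$$
It remains to find the limit of $\frac1d\log(\vol(\K_k)/\omega_d)$. For $\beta\geq1$ it is $0$, since both radii of $\K_k$ tend to $1$.

Let $\beta<1$. For any norm on $\R^d$, the integral of $e^{-\|\x\|^2/2}$ equals the volume of the unit ball times a constant that depends only on $d$. Splitting the integral according to the positions of the $k$ largest coordinates and the value $s=x_k^*$, we get
\begin{align*}
\frac{\vol(\K_k)}{\omega_d}&=(2\pi)^{-d/2}\int_{\R^d}e^{-\|\x\|_{(k)}^2/2}\,d\x\\
&=k\binom dk\int_0^\infty\big(s\sqrt{2/\pi}\big)^{d-k}\,Q(s)^{k-1}\sqrt{2/\pi}\,e^{-s^2/2}\,ds .
\end{align*}
By Stirling's formula and Laplace's method, the exponential rate of this expression is $\Lambda(\beta)$. To see that the rate is positive, choose $s$ with $Q(s)=\beta$, and use $s\sqrt{2/\pi}>1-Q(s)$.
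\qed

The mean final height on $\V_n$ is $h+n/|\V_n|$. Beyond the transition, it therefore differs from the background height by an amount that is exponentially small in $d$.

\subsection{The radius along an axis, and the size of the cube}

Let $r_n=\max\{x_1:\x\in\T_n\}$. For $k=1$ we have $\T_n=[-r_n,r_n]^d\cap\Z^d$.

\begin{theorem}
For every $d$ and $k$,
$$
\sqrt{1+\frac1k}\ \leq\ \liminf_{n\to\infty}\frac{r_n}{R_n}\ \leq\ \limsup_{n\to\infty}\frac{r_n}{R_n}\ \leq\ e^{10/k}.
$$
For $k=1$ we also have $r_n\leq17\,(n/\omega_d)^{1/d}$ for all large $n$.
\label{radius}
\end{theorem}

Since $\omega_d^{-1/d}\sim\sqrt{d/(2\pi e)}$, the side of the cube is of order $\sqrt d\,n^{1/d}$, with absolute constants.

For the lower bound we reduce to one dimension, by minimizing over the other coordinates with a quadratic penalty. This is the inf-convolution from the theory of viscosity solutions. For a real-valued function, the penalty would cost something in each of the $d-1$ directions. The toppling function takes integer values, and for this reason a penalty with second differences below $1$ costs nothing. We first need a paraboloid that lies below the toppling function.

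\begin{lemma}
There is a $C$, depending only on $d$ and $k$, such that for all large $n$ and all $\x\in\Z^d$,
$$
u_n(\x)\geq\tfrac12\big(R_n^2-|\x|^2\big)-CR_n .
$$
\label{paraboloid}
\end{lemma}

\noindent{\it Proof.}
The function $q(\x)=\frac12\sum_ix_i(x_i+1)$ takes integer values, and satisfies
$$
\Delta q=d,\qquad \big|q(\x)-\tfrac12|\x|^2\big|\leq\tfrac12\sqrt d\,|\x| .
$$
Let $M$ be the minimum of $u_n+q$, attained at $\z$. Then $w=u_n+q-M$ is nonnegative, and $n\delta+\Delta w\leq k+d$. By Lemma \ref{leastaction}, $u_n^{d,k+d}(\z)\leq w(\z)=0$. So (\ref{inner}), with parameter $k+d$, gives $|\z|\geq R_n-c$. It follows that $M\geq q(\z)\geq\frac12R_n^2-O(R_n)$.

For $|\x|\leq R_n$, the lemma now follows from $u_n\geq M-q$. For $|\x|>R_n$, it follows from $u_n\geq0$.
\qed

\noindent{\it Proof of Theorem \ref{radius}.}
For the lower bound, fix $0<a<1$ and define
$$
f(t)=\min_{\y\in\Z^{d-1}}\Big\{u_n(t,\y)+\frac a2|\y|^2\Big\},\qquad t\in\Z .
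$$
(For $d=1$, $f=u_n$.) Let $\y$ attain the minimum for a given $t$. Comparing $\y$ with its neighbors, we find $\Delta_iu_n(t,\y)\geq-a$ for $i=2,\ldots,d$. These second differences are integers, so they are nonnegative. Using the same $\y$ for $t+1$ and $t-1$, we obtain
$$
f(t+1)-2f(t)+f(t-1)\leq\Delta_1u_n(t,\y)\leq\Delta u_n(t,\y)\leq k .
$$
Also $f(t)=0$ for $t>r_n$. Summing twice gives
\begin{equation}
f(t)\leq\tfrac k2(r_n+1-t)(r_n+2-t)\qquad\mbox{for }t\leq r_n .
\label{fupper}
\end{equation}
On the other hand, Lemma \ref{paraboloid} and $u_n\geq au_n$ show that
\begin{equation}
f(t)\geq\tfrac a2\big(R_n^2-t^2\big)-CR_n .
\label{flower}
\end{equation}

Take $t=\lfloor R_n\sqrt{k/(k+1)}\rfloor$. For large $n$ the right side of (\ref{flower}) is positive, so $t\leq r_n$. Combining (\ref{fupper}) and (\ref{flower}), we get
$$
k(r_n+2-t)^2\geq\frac{aR_n^2}{k+1}-2CR_n .
$$
Therefore
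$$
\liminf_{n\to\infty}\frac{r_n}{R_n}\geq\sqrt{\frac k{k+1}}+\sqrt{\frac a{k(k+1)}},
$$
and the right side tends to $\sqrt{1+1/k}$ as $a\to1$.

For the upper bound, note that $\limsup r_n/R_n=(k+d)^{1/d}\rho_1(k)$. If $k<2d$, Lemma \ref{chain} bounds this by
$$
36^{2/k}\,3^{1/d}\leq(36^2\cdot9)^{1/k}\leq e^{10/k}.
$$
If $k\geq2d$, then (\ref{start}) bounds it by $e^{2/(k-d+1)}\leq e^{4/k}$.

Finally, let $k=1$. Lemma \ref{step} gives $\rho_1(1)\leq6\rho_1(5)$. If $d\leq5$, then $\rho_1(5)\leq1$ by (\ref{start}). If $d>5$, then Lemmas \ref{step} and \ref{chain} give
$$
\rho_1(5)\leq\rho_4(5)\leq(27/2)^{1/4}\rho_4(20)\leq(27/2)^{1/4}\,36^{1/10}<2.75 .
$$
In both cases $\rho_1(1)<17$.
\qed

\begin{remark}
The ratio in Theorem \ref{shape} is $1+O(k^{-1}\log k)$ as $k\to\infty$. By Theorem \ref{radius}, it cannot be replaced by a number below $\sqrt{1+1/k}$. So the error term is optimal up to the logarithm. We do not know whether the logarithm is needed.
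\end{remark}

\subsection{The limit $d\to\infty$ with $2d-h$ fixed}

For fixed $k$, the slices $\Sl_n^{d,k}$ lie in the same space $\Z^k$ for all $d\geq k$. Let $\Sl^d\subset\R^k$ be the upper limit of the rescaled slices. That is, $\Sl^d$ consists of all limits of points $\y_n/R_n^{d,k}$ with $\y_n\in\Sl_n^{d,k}$, along subsequences $n\to\infty$. This definition does not presuppose convergence in $n$. By Theorem \ref{shape}, $\Sl^d$ is a compact set that lies between the centered balls of radii $1$ and $(300k)^{1/k}$.

\begin{theorem}
Fix $k\geq1$.
\begin{enumerate}
\item Let $k\leq d\leq D$. If $n$ is sufficiently large and $R_m^{d,k}\geq300^{1/d}R_n^{D,k}$, then $\Sl_n^{D,k}\subseteq\Sl_m^{d,k}$.
\item As $d\to\infty$, the sets $\Sl^d$ converge in the Hausdorff metric.
\item For $h=2d-2$, there is a constant $\gamma\in[\sqrt2,17]$ such that, as $d\to\infty$,
$$
\limsup_{n\to\infty}\frac{r_n}{n^{1/d}}=(\gamma+o(1))\sqrt{\frac d{2\pi e}} .
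$$
\end{enumerate}
\label{dlimit}
\end{theorem}

\noindent{\it Proof.}

{\it part 1.} Write $R=R_n^{D,k}$. We use Lemma \ref{chain} in dimension $D$ with $\ell=2d$, so that $J(\ell)=d$. Since $D^{-1/D}\leq2^{1/d}(k+D)^{-1/D}$, it gives
$$
\pi_d(\V_n^{D,2d})\subseteq B_d\big(73^{1/d}R\big)
$$
for large $n$. The assumption on $m$ implies
$$
\frac m{(4d-1)\,\omega_d}\geq\frac{300(k+d)}{4d-1}\,R^d\geq75R^d .
$$
By (\ref{inner}), the ball above is then contained in $\T_m^{d,4d-1}$ for large $n$. Proposition \ref{compare}, in dimension $D$ with $j=d$ and $\ell=2d$, yields $\pi_d(\T_n^{D,k})\subseteq\T_m^{d,k}$. The inclusion of the slices follows.

{\it part 2.} Taking the least admissible $m$ in part 1, we obtain
$$
\Sl^D\subseteq300^{1/d}\,\Sl^d\qquad\mbox{for all }D\geq d\geq k .
$$
The sets $\Sl^d$ are uniformly bounded, so they form a precompact sequence in the Hausdorff metric. Let $A$ and $A'$ be two subsequential limits. Letting $D\to\infty$ along the subsequence for $A'$ gives $A'\subseteq300^{1/d}\Sl^d$ for every $d\geq k$. Letting $d\to\infty$ along the subsequence for $A$ then gives $A'\subseteq A$. By symmetry, $A=A'$.

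{\it part 3.} For $k=1$ we have $\Sl^d=[-\gamma_d,\gamma_d]$, with $\gamma_d=\limsup_n r_n/R_n$. By part 2, $\gamma_d$ converges to some $\gamma$. Theorem \ref{radius} gives $\sqrt2\leq\gamma_d\leq17(d+1)^{1/d}$, so $\gamma\in[\sqrt2,17]$. The claim follows, because $R_n/n^{1/d}=((d+1)\omega_d)^{-1/d}\sim\sqrt{d/(2\pi e)}$.
\qed

\begin{thebibliography}{99}

\bibitem{AS}
H. Aleksanyan and H. Shahgholian (2019)
Discrete balayage and boundary sandpile,
{\em J. Anal. Math.} {\bf 138}, 361--403.

\bibitem{bak}
P. Bak, C. Tang and K. Wiesenfeld (1988)
Self-organized criticality,
{\em Phys. Rev. A} {\bf 38}, 364--374.

\bibitem{rossin}
Y. Le Borgne and D. Rossin (2002)
On the identity of the sandpile group,
{\em Discrete Math.} {\bf 256}, 775--790.

\bibitem{bourabee}
A. Bou-Rabee (2022)
Dynamic dimensional reduction in the Abelian sandpile,
{\em Comm. Math. Phys.} {\bf 390}, 933--958.

\bibitem{dhar}
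D. Dhar (1990)
Self-organized critical state of sandpile automaton models,
{\em Phys. Rev. Lett.} {\bf 64}, 1613--1616.

\bibitem{FLP}
A. Fey, L. Levine and Y. Peres (2010)
Growth rates and explosions in sandpiles,
{\em J. Stat. Phys.} {\bf 138}, 143--159.

\bibitem{FR}
A. Fey-den Boer and F. Redig (2008)
Limiting shapes for deterministic centrally seeded growth models,
{\em J. Stat. Phys.} {\bf 130}, 579--597.

\bibitem{kalinin}
N. Kalinin (2026)
Straight boundary segments in the limiting shapes of Abelian sandpiles,
preprint, arXiv:2611.38060.

\bibitem{lawler}
G.F. Lawler, M. Bramson and D. Griffeath (1992)
Internal diffusion limited aggregation,
{\em Ann. Probab.} {\bf 20}, 2117--2140.

\bibitem{LPS1}
L. Levine, W. Pegden and C.K. Smart (2016)
Apollonian structure in the Abelian sandpile,
{\em Geom. Funct. Anal.} {\bf 26}, 306--336.

\bibitem{LPS2}
L. Levine, W. Pegden and C.K. Smart (2017)
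The Apollonian structure of integer superharmonic matrices,
{\em Ann. of Math.} {\bf 186}, 1--67.

\bibitem{LP}
L. Levine and Y. Peres (2009)
Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile,
{\em Potential Anal.} {\bf 30}, 1--27.

\bibitem{PS}
W. Pegden and C.K. Smart (2013)
Convergence of the Abelian sandpile,
{\em Duke Math. J.} {\bf 162}, 627--642.

\end{thebibliography}
\end{document}
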